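\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{Sharp Stochastic Contraction Bounds in State-Dependent Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the mean square distance between trajectories of an It\^o system whose noise-free part is contracting in a state-dependent metric. Two bounds are proved. Both hold at every noise intensity and keep the full contraction rate. The first depends on the geometry of the metric, contains the theorem of Pham, Tabareau and Slotine, and is attained. The second involves no derivative of the metric and applies to every incrementally exponentially stable system with Lipschitz coefficients. Its constant is explicit, and is the best possible for the deviation from a noise-free trajectory among systems that need not contract in the identity metric. We also show by a counterexample that an earlier extension to Riemannian metrics is false.
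\end{abstract}

\section{Introduction}

A system is \emph{incrementally} stable when its trajectories approach one another. Contraction theory \cite{LS98} establishes this property by exhibiting a metric in which infinitesimal displacements shrink at some rate $\lambda$. Much of the scope of the theory comes from the freedom to let the metric depend on the state, or to replace it by a non-Euclidean norm or a Finsler structure \cite{FS14}.

Pham, Tabareau and Slotine \cite{PTS} carried the theory over to It\^o systems. For a \emph{state-independent} metric, they proved that two trajectories driven by independent noises of intensity at most $C$ have mean square distance at most $C/\lambda$ after exponential transients. They left state-dependent metrics open. In the state-independent setting, their result has since been complemented by exit estimates \cite{PMS19}, concentration bounds \cite{Liu26} and input-to-state estimates \cite{Kaw26}. A separate line of work treats trajectories driven by a common or suitably coupled noise \cite{Ami22,Koo26,Wu26}.

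For independent noises and state-dependent metrics, two kinds of statements are available. Pham and Slotine \cite{PS13} asserted that the bound $C/\lambda$ persists unchanged. We shall see that it does not. Dani, Chung and Hutchinson \cite{DCH15}, and then Tsukamoto, Chung and Slotine \cite{TCS20,TCS21}, gave bounds that require two bounded derivatives of the metric, give up part of the contraction rate, and apply only when the noise is small enough.

Our aim is to remove these three restrictions and to identify the optimal constants. In section~\ref{sec:results}, theorem~\ref{th:riem} extends the bound of \cite{PTS} to Riemannian metrics, with no loss of rate and no smallness condition. Theorem~\ref{th:gen} then dispenses with all regularity of the metric. Suppose that the noise-free flow contracts at rate $\lambda$ with overshoot $\kappa$, and that $\ell\ge-\lambda/2$ bounds the symmetric part of its Jacobian. A simplified form of the theorem states that a noisy trajectory $\bfa$ and the noise-free trajectory $\bfb$ with the same initial state satisfy
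\[
\forall t\ge0\qquad \E\|\bfa(t)-\bfb(t)\|^2\le\frac{2\kappa^2(\ell+\lambda)}{\lambda^2}\,C .
\]
The full form has a smaller constant, which theorem~\ref{th:opt} shows to be exactly the worst case. In particular, the growth with $\ell$ is real, even for metrics arbitrarily close to the identity.

Section~\ref{sec:comb} treats interconnected systems, and section~\ref{sec:ex} applies the bounds to observers and gradient flows.

\section{Main results}\label{sec:results}

\subsection{Background}

\subsubsection{Contraction in state-dependent metrics}

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, $\lambda_{\max}(\mathbf A)$ for the largest eigenvalue of the symmetric part of $\mathbf A$, $[x]^+=\max(x,0)$, and $\|X\|_{L^p}=(\E\|X\|^p)^{1/p}$.

Let $\bfJ$ be the Jacobian of the system $\dot\bfx=\bff(\bfx,t)$ in $\R^n$, and let $\phi_{t,s}$ be its flow from time $s$ to time $t$. The system is \emph{contracting} with rate $\lambda>0$ in the metric $\bfM(\bfx,t)$ if
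\begin{equation}\label{eq:contr}
\partial_t\bfM+\sum_i f_i\,\partial_i\bfM+\bfM\bfJ+\bfJ^T\bfM\le-2\lambda\bfM .
\end{equation}
Equivalently, the length $|\bfv|_\bfM=(\bfv^T\bfM\bfv)^{1/2}$ of every vector transported by the flow decays at rate at least $\lambda$ \cite{LS98}. This property is invariant under time-dependent changes of coordinates. If $\bfI\le\bfM\le\kappa^2\bfI$, it implies
\begin{equation}\label{eq:flow}
\forall \bfx,\bfy\quad\forall t\ge s\ge0\qquad
\|\phi_{t,s}(\bfx)-\phi_{t,s}(\bfy)\|\le\kappa e^{-\lambda(t-s)}\|\bfx-\bfy\| .
\end{equation}
Contraction in any norm, or in any Finsler metric uniformly equivalent to the Euclidean one, also gives an estimate of the form (\ref{eq:flow}).

\subsubsection{Earlier stochastic bounds}

Let $d_t$ be the distance defined by $\bfM(\cdot,t)$, and let $\sigma$ be the noise matrix. If $\bfM$ depends only on $t$ and $\tr(\sigma^T\bfM\sigma)\le C$, the theorem of \cite{PTS} reads, for deterministic initial states,
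\begin{equation}\label{eq:pts}
\E\, d_t(\bfa(t),\bfb(t))^2\le\frac C\lambda+\Big[d_0(\bfa(0),\bfb(0))^2-\frac C\lambda\Big]^+e^{-2\lambda t}.
\end{equation}
For state-dependent $\bfM$, \cite[Theorem 1]{TCS20} assumes that $\bfM$ is bounded above and below, that the $\partial_i\bfM$ are $L_m$-Lipschitz, and that $\tr(\sigma^T\sigma)\le C$. It further requires (\ref{eq:contr}) to hold with $L_mC(2\varepsilon+1)\bfI$ added to the left-hand side, and its bound is proportional to $1+2/\varepsilon$. For given $\bff$ and $\bfM$ with $L_m>0$, this requirement fails once $C$ is large.

\subsection{The stochastic contraction theorems}

\subsubsection{Settings}\label{sec:set}

We study the It\^o equation
\begin{equation}\label{eq:sde}
d\bfa=\bff(\bfa,t)\,dt+\sigma(\bfa,t)\,dW .
\end{equation}
The functions $\bff$, $\bfJ$ and $\sigma$ are continuous. As in \cite{PTS}, $\bff$ and $\sigma$ are Lipschitz in the state and grow at most linearly, uniformly in $t$. Initial conditions are independent of the noise.

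We compare a solution $\bfa$ with a second trajectory $\bfb$, and denote by $\nu$ the number of noisy trajectories:
\begin{itemize}
\item $\nu=2$ if $\bfb$ solves (\ref{eq:sde}) with an independent Wiener process;
\item $\nu=1$ if $\bfb$ is noise-free, that is, $\dot\bfb=\bff(\bfb,t)$.
\end{itemize}
The generator of the pair $(\bfa,\bfb)$, including the term $\partial_t$, is denoted by $\gen$.

\subsubsection{Riemannian metrics}

Let $\Gamma(\bfv,\bfv)^i=\sum_{j,k}\Gamma^i_{jk}v_jv_k$, where the $\Gamma^i_{jk}$ are the Christoffel symbols of $\bfM(\cdot,t)$. With $\sigma_k$ the columns of $\sigma$, define the \emph{It\^o correction}
\[
\Gamma_\sigma=\frac12\sum_k\Gamma(\sigma_k,\sigma_k).
\]
The hypotheses are the following, with constants $\beta,\lambda,C>0$ and $B,K\ge0$.
\begin{description}
\item[(H1)] $\bfM(\bfx,t)$ is smooth, $\bfM\ge\beta\bfI$, and (\ref{eq:contr}) holds.
\item[(H2)] $\tr(\sigma^T\bfM\sigma)\le C$.
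\item[(H3)] The sectional curvatures of each $\bfM(\cdot,t)$ are at least $-K$, and $|\Gamma_\sigma|_\bfM\le B$.
\end{description}
Put $V(\bfa,\bfb,t)=d_t(\bfa,\bfb)^2$ and, with $x\coth x=1$ at $x=0$,
\[
G(q)=-2\lambda q+\nu\Big(2B\sqrt q+C\sqrt{Kq}\,\coth\sqrt{Kq}\Big).
\]
The function $V$ is continuous but need not be differentiable. We therefore estimate $\gen$ on smooth functions that touch $V$ from above. This device and the second variation estimate below are classical in comparison geometry; see \cite{Pet16}, and \cite{Hsu02} for comparison of radial parts of Brownian motion.

\begin{lemma}\label{lem:barrier}
Assume \textbf{(H1)}--\textbf{(H3)}. For each point $o=(\bfa,\bfb,t)$ there is a smooth function $U_o\ge V$ such that
\[
U_o(o)=V(o),\qquad \gen U_o(o)\le G(V(o)).
\]
For every compact set $Q$, the derivatives of $U_o$ of order at most three are bounded on $Q$, uniformly in $o\in Q$.
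\end{lemma}

\paragraph{Proof}
The metric $\bfM(\cdot,t)$ is complete because $\bfM\ge\beta\bfI$. Let $\bfc:[0,1]\to\R^n$ be a minimizing geodesic from $\bfa$ to $\bfb$, of constant speed $d=d_t(\bfa,\bfb)$. Let $\Pi_0(u)$ and $\Pi_1(u)$ be the parallel transports along $\bfc$ from $\bfa$ and from $\bfb$ to $\bfc(u)$. Set $\theta=\sqrt K d$ and $j(u)=\sinh(\theta u)/\sinh\theta$, with $j(u)=u$ if $\theta=0$.

Define $U_o(\tilde\bfa,\tilde\bfb,\tilde t)$ as the energy $\int_0^1|\tilde\bfc'|^2_{\bfM(\tilde\bfc,\tilde t)}du$ of the curve
\[
\tilde\bfc(u)=\bfc(u)+j(1-u)\Pi_0(u)(\tilde\bfa-\bfa)+j(u)\Pi_1(u)(\tilde\bfb-\bfb).
\]
This curve joins $\tilde\bfa$ to $\tilde\bfb$, so $U_o\ge V$, with equality at $o$. When $o$ stays in a compact set, $d$ is bounded. Hence so are $\bfc$, $j$, $\Pi_0$, $\Pi_1$ and their first derivatives in $u$. This gives the uniform bounds.

Consider the first order terms of $\gen U_o(o)$. The first variation of the energy of a geodesic depends only on the velocities of its endpoints. We may thus compute it by moving every point of $\bfc$ with velocity $\bff$. By (\ref{eq:contr}),
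\begin{multline*}
\partial_tU_o+\partial_\bfa U_o\,\bff(\bfa,t)+\partial_\bfb U_o\,\bff(\bfb,t)\\
=\int_0^1\bfc'^T\Big(\partial_t\bfM+\sum_if_i\partial_i\bfM+\bfM\bfJ+\bfJ^T\bfM\Big)\bfc'\,du\le-2\lambda d^2 .
\end{multline*}

For the second order terms, move $\bfa$ along the straight line $\bfa+h\bfv$, whose covariant acceleration is $\Gamma(\bfv,\bfv)$. The variation field is $Y=j(1-u)\Pi_0(u)\bfv$. The second variation formula and the curvature bound give
\begin{align*}
\tfrac12\,\bfv^T(\partial^2_\bfa U_o)\bfv
&\le\int_0^1\big(|\nabla_uY|_\bfM^2+Kd^2|Y|_\bfM^2\big)du-\langle\Gamma(\bfv,\bfv),\bfc'(0)\rangle_\bfM\\
&=\theta\coth\theta\;|\bfv|_\bfM^2-\langle\Gamma(\bfv,\bfv),\bfc'(0)\rangle_\bfM ,
\end{align*}
since $\int_0^1(j'^2+\theta^2j^2)\,du=j(1)j'(1)=\theta\coth\theta$. Summing over $\bfv=\sigma_k$ shows that the noise acting on $\bfa$ contributes at most $C\theta\coth\theta+2Bd$. If $\nu=2$, the same holds for $\bfb$, and independence excludes mixed terms. $\Box$

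\begin{theorem}[Stochastic contraction in a Riemannian metric]\label{th:riem}
Assume \textbf{(H1)}--\textbf{(H3)}, and let $q_0=\E\,d_0(\bfa(0),\bfb(0))^2$ be finite. Let $q$ solve $\dot q=G(q)$, $q(0)=q_0$. Then
\begin{equation}\label{eq:riem}
\forall t\ge0\qquad\beta\,\E\|\bfa(t)-\bfb(t)\|^2\le\E\,d_t(\bfa(t),\bfb(t))^2\le q(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:riem2}
\sqrt{q(t)}\le\sqrt{q_0e^{-2\lambda t}+\frac{\nu C}{2\lambda}\big(1-e^{-2\lambda t}\big)}
+\frac{\nu(2B+C\sqrt K)}{2\lambda}\big(1-e^{-\lambda t}\big).
\end{equation}
\end{theorem}

\paragraph{Proof}
The function $G$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$ and positive at $0$. Thus $q$ is well defined and depends continuously on its initial value. It is enough to argue with an initial value $q(0)>q_0$ and then let $q(0)$ decrease to $q_0$. In this case $q$ is smooth and positive.

The expansion $x\coth x=1+\sum_{k\ge1}2x^2/(x^2+\pi^2k^2)$ shows that $G$ is concave. Put $A(t)=\exp(-\int_0^tG'(q(s))ds)$. By lemma~\ref{lem:barrier} and concavity, at the point $o$,
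\[
\gen\big(A\,(U_o-q)\big)\le A\,\big(G(V)-G(q)-G'(q)(V-q)\big)\le0 .
\]
Lemma~\ref{lem:dynkin} of the Appendix therefore applies to $A\,(V-q)$. Integrating its conclusion over the initial conditions yields
\[
A(t)\big(\E V(\bfa(t),\bfb(t),t)-q(t)\big)\le q_0-q(0)\le0 .
\]
Together with $\bfM\ge\beta\bfI$, this proves (\ref{eq:riem}).

Since $x\coth x\le1+x$, the function $R=\sqrt q$ satisfies
\[
\dot R\le-\lambda R+\frac{\nu C}{2R}+D,\qquad D=\frac\nu2(2B+C\sqrt K).
\]
The two terms $R_1,R_2$ on the right of (\ref{eq:riem2}) solve $\dot R_1=-\lambda R_1+\nu C/(2R_1)$ and $\dot R_2=-\lambda R_2+D$. Their sum satisfies the reverse differential inequality and has the same initial value as $R$. Hence $R\le R_1+R_2$. $\Box$

\paragraph{Remarks}
\begin{itemize}
\item A state-independent metric has $B=K=0$. For $\nu=2$ one finds $q(t)=C/\lambda+(q_0-C/\lambda)e^{-2\lambda t}$, which gives (\ref{eq:pts}).
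\item If $\bfM\ge\beta\bfI$ has bounded first and second state derivatives, as in \cite{DCH15,TCS20}, then its curvature is bounded and (H2) implies (H3) with $B$ proportional to $C$. The theorem then applies for every $C$.
\end{itemize}

\subsubsection{Generalization to arbitrary metrics}

Hypothesis (H3) may be hard to check, and it has no meaning for a nonsmooth metric. We now keep only the consequence (\ref{eq:flow}) of contraction.
\begin{description}
\item[(H1')] The noise-free flow satisfies (\ref{eq:flow}), with $\kappa\ge1$ and $\lambda>0$.
\item[(H2')] $\tr(\sigma^T\sigma)\le C$ and $\|\sigma\|^2\le C_0$.
\item[(H3')] $\lambda_{\max}(\bfJ)\le\ell$, for a real number $\ell$ of either sign.
\end{description}
One can always take $C_0=C$. Hypothesis (H3') only names a constant, since it holds with $\ell$ equal to the Lipschitz constant of $\bff$. Define
\[
\gamma=[2\ell+\lambda]^+,\qquad P(u)=\Big(1+2\gamma\int_0^ue^{2\ell s}ds\Big)^{1/2},
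\]
note that $\gamma-\ell=\max(\ell+\lambda,-\ell)>0$, and introduce the \emph{noise gain}
\begin{equation}\label{eq:gain}
g(\kappa,\lambda,\ell)=\frac1{\sqrt{2(\gamma-\ell)}}\;\inf_{\tau\ge0}\Big(\frac{\kappa\gamma}{\lambda}e^{-\lambda\tau}+P(\tau)\Big).
\end{equation}

\begin{theorem}[Stochastic contraction in an arbitrary metric]\label{th:gen}
Assume \textbf{(H1')}--\textbf{(H3')}. Let $p\ge2$ and $C_p=C+(p-2)C_0$. Then for all $t\ge0$,
\begin{equation}\label{eq:gen1}
\|\bfa(t)-\phi_{t,0}(\bfa(0))\|_{L^p}\le g\sqrt{C_p},
\end{equation}
and consequently
\begin{equation}\label{eq:gen2}
\|\bfa(t)-\bfb(t)\|_{L^p}\le\kappa e^{-\lambda t}\|\bfa(0)-\bfb(0)\|_{L^p}+\nu g\sqrt{C_p}.
\end{equation}
\end{theorem}

The proof lets a differentiable auxiliary trajectory follow $\bfa$. It is related to the virtual systems of \cite{WS05}, and to the noise-averaging argument used by Bravo and Cominetti \cite{BC24} and by Chandak \cite{Cha26} for fixed-point iterations in a fixed norm. Here the coupling has strength $\gamma$ and is switched off before the final time. These two choices produce the optimal constant.

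\paragraph{Proof}
By conditioning, we may assume in (\ref{eq:gen1}) that $\bfa(0)$ is deterministic, so that all moments are finite. Fix $t,\tau\ge0$ and put $t_0=[t-\tau]^+$. Let $k(s)=\gamma$ for $s<t_0$ and $k(s)=0$ afterwards. Define $\bfy$ and $\bfe$ by
\[
\dot\bfy=\bff(\bfy,s)+k(s)(\bfa-\bfy),\qquad\bfy(0)=\bfa(0),\qquad\bfe=\bfa-\bfy .
\]

We first bound $\bfe$. By (H3'), $\bfe^T(\bff(\bfa,s)-\bff(\bfy,s))\le\ell\|\bfe\|^2$. It\^o's formula and (H2') give, for almost every $s$,
\[
\frac d{ds}\E\|\bfe\|^p\le p(\ell-k)\,\E\|\bfe\|^p+\frac p2C_p\,\E\|\bfe\|^{p-2}.
\]
By H\"older's inequality, $m=\|\bfe\|_{L^p}^2$ satisfies $\dot m\le2(\ell-k)m+C_p$ almost everywhere on $\{m>0\}$. Set $r^2=C_p/(2(\gamma-\ell))$. As $m(0)=0$, we obtain $m\le r^2$ on $[0,t_0]$. On the remaining interval, of length $u=t-t_0\le\tau$, the same inequality gives
\begin{equation}\label{eq:err}
m(t)\le r^2e^{2\ell u}+C_p\int_0^ue^{2\ell s}ds=r^2P(u)^2\le r^2P(\tau)^2 .
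\end{equation}

We next bound $\bfy$. Differentiating $s\mapsto\phi_{t,s}(\bfy(s))$ along each sample path yields Alekseev's variation of constants formula,
\[
\bfy(t)-\phi_{t,0}(\bfa(0))=\gamma\int_0^{t_0}D\phi_{t,s}(\bfy(s))\,\bfe(s)\,ds .
\]
By (H1'), $\|D\phi_{t,s}\|\le\kappa e^{-\lambda(t-s)}$. Minkowski's inequality then bounds the $L^p$ norm of the right-hand side by $r\kappa\gamma e^{-\lambda\tau}/\lambda$. Adding the square root of (\ref{eq:err}) and optimizing over $\tau$ proves (\ref{eq:gen1}).

Finally, (\ref{eq:gen2}) follows from the triangle inequality, from (\ref{eq:flow}), and from (\ref{eq:gen1}) applied to each noisy trajectory. $\Box$

\paragraph{Remarks}
\begin{itemize}
\item For $\ell\ge-\lambda/2$, the choice $\tau=0$ gives $g\le\kappa\sqrt{2(\ell+\lambda)}/\lambda$, which is the bound quoted in the introduction. For $\ell\le-\lambda/2$ one has $g^2=1/(2|\ell|)$, the constant of \cite[Corollary 1]{PTS} in the identity metric.
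\item Markov's inequality with $p=2+2u$ gives a Gaussian tail, uniformly in time:
\[
\forall u\ge0\qquad\mathbb P\Big(\|\bfa(t)-\phi_{t,0}(\bfa(0))\|^2> e\,g^2(C+2C_0u)\Big)\le e^{-1-u}.
\]
\item The proof does not use the independence of the two noises.
\end{itemize}

\subsection{Strength of the theorems}

For $\bfz=(z_1,z_2)$ we write $\bfz^\perp=(-z_2,z_1)$. A noise proportional to $\bfz^\perp$ leaves no martingale term in $\|\bfz\|^2$. This will allow us to solve the examples below exactly.

\subsubsection{Optimality of the Riemannian bound}

\begin{prop}
Let $\nu=1$. For all $\lambda,C,q_0>0$ and $B,K\ge0$, there is a planar system satisfying \textbf{(H1)}--\textbf{(H3)} with trajectories such that, almost surely, $d_t(\bfa(t),\bfb(t))^2=q(t)$ for all $t$.
\end{prop}

\paragraph{Proof}
Since $G$ is positive near $0$ and negative near infinity, $R=\sqrt q$ stays in a compact subinterval of $(0,\infty)$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on that interval and supported in a compact interval $I\subset(0,\infty)$. Put $S(\rho)=\sinh(\sqrt K\rho)/\sqrt K$, or $S(\rho)=\rho$ if $K=0$. Choose a smooth diffeomorphism $h$ of $[0,\infty)$, equal to the identity near $0$ and near infinity, such that
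\[
h/h'=SS'+2BS^2/C\quad\text{on }I.
\]
Write $\bfx=h(\rho)(\cos\omega,\sin\omega)$ and define
\[
\bfM=d\rho^2+S(\rho)^2d\omega^2,\qquad\bff=-\lambda\rho\,\partial_\rho,\qquad\sigma=\frac{\sqrt C\,\chi(\rho)}{S(\rho)}\,\bfx^\perp .
\]
The metric is smooth, uniformly positive definite and of curvature $-K$, and $\rho$ is the distance to the origin. The coefficients are smooth, with $\bff=-\lambda\bfx$ and $\sigma=0$ outside a compact set. The left-hand side of (\ref{eq:contr}) is $-2\lambda(d\rho^2+\rho SS'd\omega^2)$, and $\rho S'\ge S$, so (H1) holds. Also $|\sigma|_\bfM^2=C\chi^2$, so (H2) holds.

It\^o's formula for $\|\bfx\|^2=h(\rho)^2$ shows that along a noisy trajectory
\[
\dot\rho=-\lambda\rho+\frac{C\chi^2h}{2h'S^2}=-\lambda\rho+\chi^2\Big(B+\frac{CS'}{2S}\Big).
\]
In covariant form, the same drift is $-\lambda\rho+\frac12\mathrm{Hess}\,\rho(\sigma,\sigma)+\langle\Gamma_\sigma,\partial_\rho\rangle_\bfM$, where $\mathrm{Hess}\,\rho(\sigma,\sigma)=C\chi^2S'/S$. The vector $\Gamma_\sigma$ is radial by reflection symmetry. Thus $\Gamma_\sigma=B\chi^2\partial_\rho$, and (H3) holds.

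Take $\bfb\equiv0$ and start $\bfa$ at $\rho=\sqrt{q_0}$. Then $\rho$ and $R$ solve the same initial value problem. $\Box$

\subsubsection{Optimality of the noise gain}

\begin{theorem}[Exact worst case]\label{th:opt}
Let $\kappa>1$ and $\lambda,C>0$. Suppose that $\nu=1$ and $\ell>-\lambda/2$, or that $\nu=2$ and $\ell>\lambda$. For every $\varepsilon>0$ there are a smooth system in $\R^3$ satisfying \textbf{(H1')}--\textbf{(H3')} with $C_0=C$, deterministic initial states, and a time $T$, such that almost surely
\[
\|\bfa(T)-\bfb(T)\|\ge\kappa e^{-\lambda T}\|\bfa(0)-\bfb(0)\|+\nu g\sqrt C-\varepsilon .
\]
The system can be chosen contracting with rate $\lambda$ in a smooth flat metric with $\bfI\le\bfM\le\kappa^2\bfI$.
\end{theorem}

The extremal system has a fast variable $\bfz\in\R^2$ and a slow variable $w\in\R$. Without noise, $\bfz$ collapses too quickly to affect $w$. With noise, $\bfz$ is held on a small circle, from which it pushes $w$ steadily.

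To build it, put $r_*=\sqrt{C/(2(\ell+\lambda))}$. Let $r(t)\ge r_*$ be smooth and equal to $r_*$ for large $t$, and set
\begin{equation}\label{eq:mu}
\mu(t)=\ell-\frac{C}{2r(t)^2}\ \ge-\lambda,\qquad\alpha(t)=\exp\int_t^\infty(\mu(s)+\lambda)\,ds .
\end{equation}
Let $\chi(\xi,s)$ be a smooth function that vanishes unless $s$ lies in a compact subset of $(0,\infty)$, has $\chi_\xi=0$ for large $|\xi|$, and satisfies
\begin{equation}\label{eq:chi}
\chi_\xi+\chi_s^2\le1 .
\end{equation}
Subscripts denote partial derivatives. For $L>0$ and $\delta=\sqrt{C/(2L)}$, consider the system with scalar noise
\begin{equation}\label{eq:ext}
\begin{aligned}
dw&=\Big(\mu w+\frac Cr\,\chi\Big(\frac w{2r},\frac{\|\bfz\|}\delta\Big)\Big)dt,\\
d\bfz&=-L\bfz\,dt+\sqrt C\,\frac{2\delta\,\bfz^\perp}{\delta^2+\|\bfz\|^2}\,dW .
\end{aligned}
\end{equation}
Its coefficients are smooth and meet the conditions of section~\ref{sec:set}.

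\begin{lemma}\label{lem:ext}
System (\ref{eq:ext}) satisfies $\tr(\sigma^T\sigma)\le C$ and leaves the set $\{\|\bfz\|=\delta\}$ invariant. As $L\to\infty$ with $r$ and $\chi$ fixed,
\begin{enumerate}
\item[(i)] $\lambda_{\max}(\bfJ)\le\ell+O(L^{-1})$;
\item[(ii)] the noise-free system is contracting with rate $\lambda-O(L^{-1/2})$ in a smooth flat metric $\bfM=\alpha(t)^2(\bfI+O(L^{-1/2}))$.
\end{enumerate}
The error terms are uniform in the state and in time.
\end{lemma}

\paragraph{Proof}
The noise bound follows from $2\delta\|\bfz\|\le\delta^2+\|\bfz\|^2$. By It\^o's formula, $Z=\|\bfz\|^2$ solves $\dot Z=-2LZ+4C\delta^2Z/(\delta^2+Z)^2$, of which $\delta^2$ is an equilibrium.

(i) Put $\psi(w,s,t)=(C/r)\chi(w/(2r),s)$. By (\ref{eq:mu}) and (\ref{eq:chi}),
\[
\mu+\psi_w+\frac{\psi_s^2}{2C}=\mu+\frac C{2r^2}(\chi_\xi+\chi_s^2)\le\ell .
\]
For $L>|\ell|$, the quadratic form of $\bfJ$ at $(v_0,\bfv)\in\R\times\R^2$ is at most
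\[
(\mu+\psi_w)v_0^2+\frac{|\psi_s|}\delta|v_0|\,\|\bfv\|-L\|\bfv\|^2
\le\Big(\mu+\psi_w+\frac{\psi_s^2}{4\delta^2(L+\ell)}\Big)v_0^2+\ell\|\bfv\|^2 .
\]
Since $4\delta^2L=2C$ and $\psi_s$ is bounded, (i) follows.

(ii) Let $\Psi(w,s,t)=\int_0^s\psi(w,s',t)\,ds'/s'$. This function does not depend on $L$ and is bounded with all its derivatives. It vanishes for small $s$, and $\Psi_w$ vanishes for large $|w|$. Define
\[
H_t(w,\bfz)=(\tilde w,\bfz),\qquad\tilde w=w+L^{-1}\Psi(w,\|\bfz\|/\delta,t).
\]
As $1/(L\delta)=O(L^{-1/2})$, we have $DH_t=\bfI+O(L^{-1/2})$, and $H_t$ is a diffeomorphism for large $L$.

Without noise, $s=\|\bfz\|/\delta$ obeys $\dot s=-Ls$. The identity $s\Psi_s=\psi$ then cancels the coupling term, and
\[
\dot{\tilde w}=\mu\tilde w+L^{-1}N,\qquad N=\Psi_t+\Psi_w(\mu w+\psi)-\mu\Psi .
\]
The derivatives of $N$ in $(w,s)$ are bounded independently of $L$. The Jacobian in the coordinates $(\tilde w,\bfz)$ is therefore $\mathrm{diag}(\mu,-L,-L)+O(L^{-1/2})$. We have $\dot\alpha/\alpha=-(\mu+\lambda)$, and $-L\le\mu$ once $L\ge\lambda$. So in these coordinates the system is contracting in the metric $\alpha^2\bfI$, with rate $\lambda-O(L^{-1/2})$. In the original coordinates, this metric is $\alpha^2DH_t^TDH_t$. $\Box$

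\paragraph{Proof of theorem \ref{th:opt}}
\emph{Step 1: the optimal $\tau$.} Here $\gamma=2\ell+\lambda>0$. Put $\Lambda(u)=e^{\gamma u}/P(u)$. From $PP'=\gamma e^{2\ell u}$ and $P^2-e^{2\ell u}=(\ell+\lambda)(P^2-1)/\gamma$, we get
\begin{equation}\label{eq:Lam}
(\log\Lambda)'=(\ell+\lambda)(1-P^{-2}).
\end{equation}
This is positive and increasing for $u>0$, so $\Lambda$ increases from $1$ to infinity. The function minimized in (\ref{eq:gain}) has derivative $\gamma e^{-\lambda\tau}(\Lambda(\tau)-\kappa)$. Its minimizer $\tau$ is thus given by $\Lambda(\tau)=\kappa$.

In particular $g$ is continuous in $(\kappa,\lambda,\ell)$. It therefore suffices to meet the hypotheses up to arbitrarily small errors in these three constants. Indeed, the construction can then be run with $\kappa$ and $\ell$ slightly decreased and $\lambda$ slightly increased.

\emph{Step 2: an exact profile.} Fix $T>\tau$. For $t\in[0,T]$, let $u=[t-T+\tau]^+$ and
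\[
r(t)=r_*P(u),\qquad R(t)=r(t)+\frac{r_*\gamma}\lambda\,\Lambda(u)e^{-\lambda u}.
\]
Define $\mu$ by (\ref{eq:mu}). Then (\ref{eq:Lam}) reads $\mu+\lambda=(\log\Lambda)'(u)$, so that
\[
\int_0^T(\mu+\lambda)\,dt=\log\kappa,\qquad R(0)=\frac C{\lambda r_*},\qquad R(T)=g\sqrt C .
\]
Moreover $\dot R=\mu R+C/r$. Before time $T-\tau$, both sides vanish. After it, $\dot r=\ell r+C/(2r)=\mu r+C/r$, and $R-r$ has logarithmic derivative $\mu$.

If $\ell>\lambda$, then $P(u)^2=1+\gamma(e^{2\ell u}-1)/\ell<\gamma e^{2\ell u}/\ell$, whence
\begin{equation}\label{eq:two}
\frac Rr=1+\frac{\gamma e^{2\ell u}}{\lambda P(u)^2}>1+\frac\ell\lambda>2 .
\end{equation}
Let $\Delta(s)=[1-|s-1|]^+$ and
\[
\chi_0(\xi,s)=\begin{cases}\Delta(s)&\text{if }\nu=1,\\ \mathrm{sign}(\xi)\min(|\xi|,\Delta(s))&\text{if }\nu=2.\end{cases}
\]
This function is Lipschitz and satisfies (\ref{eq:chi}) almost everywhere. The equation
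\begin{equation}\label{eq:lim}
\dot w=\mu w+\frac Cr\,\chi_0\Big(\frac w{2r},1\Big)
\end{equation}
has the solution $R$ if $\nu=1$. By (\ref{eq:two}), it has both solutions $\pm R$ if $\nu=2$.

\emph{Step 3: smoothing.} For small $\eta>0$, replace $\Delta$ by $[\Delta-\eta]^+$ in $\chi_0$, and convolve with a smooth probability density supported in a ball of radius $\eta/2$. Condition (\ref{eq:chi}) is convex in the gradient, so it is preserved. The resulting $\chi$ is admissible in (\ref{eq:ext}), and tends uniformly to $\chi_0$ as $\eta\to0$.

Likewise, replace $r$ by a smooth function, at least $r_*$, which is within $\eta$ of $r$ on $[0,T]$ and equals $r_*$ after $T+\eta$. Since $0\le\mu+\lambda\le\ell+\lambda$, we have $1\le\alpha(t)\le\alpha(0)$ and $\alpha(0)\to\kappa$. Apply lemma~\ref{lem:ext}, and multiply $\bfM$ by a constant close to $1$ so that $\bfM\ge\bfI$. For small $\eta$ and then large $L$, all the hypotheses hold up to arbitrarily small errors.

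Take $\bfa(0)=(R(0),\delta,0)$. Take $\bfb\equiv0$ if $\nu=1$, and $\bfb(0)=(-R(0),\delta,0)$ if $\nu=2$. The noisy trajectories keep $\|\bfz\|=\delta$. Their first coordinates thus solve the smoothed version of (\ref{eq:lim}), which does not involve $L$. By Gronwall's lemma, the first coordinate of $\bfa(T)-\bfb(T)$ tends to $\nu R(T)=\nu g\sqrt C$ as $\eta\to0$.

The initial distance is at most $2C/(\lambda r_*)+\delta$, whatever $T$ is. Choosing $T$ large, then $\eta$ small, then $L$ large completes the proof. $\Box$

\paragraph{Remarks}
\begin{itemize}
\item Take $r\equiv r_*$ and $\chi=\chi(s)$ close to $\Delta$. Then (\ref{eq:ext}) is autonomous, and its metric tends uniformly to $\bfI$ as $L\to\infty$. Yet on $\{\|\bfz\|=\delta\}$, $w^2$ settles near $2C(\ell+\lambda)/\lambda^2$. This is $4(1+\ell/\lambda)$ times the bound $C/(2\lambda)$ that holds for $\bfM=\bfI$.
\item The effect also occurs with additive noise. In the previous remark, replace $\bfz$ by a scalar with $dz=-Lz\,dt+\sqrt C\,dW$. The proofs of (i) and (ii) are unchanged. The ratio $z/\delta$ converges in law to a standard normal variable $X$, so $\E w(t)\to\E\chi(|X|)\sqrt{2C(\ell+\lambda)}/\lambda$. A related bias is known in nonsmooth stochastic approximation \cite{Zha24}.
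\item We do not determine the optimal constant outside the ranges of theorem~\ref{th:opt}. For $\nu=1$, the remaining systems are all contracting in the identity metric. For $\nu=2$ and $-\lambda/2<\ell\le\lambda$, the optimal gain lies between $g$ and $2g$, because $\bfb\equiv0$ also solves the noisy system (\ref{eq:ext}).
\end{itemize}

\subsubsection{No bound from (H1) and (H2) alone}

Theorem~2 of \cite{PS13} states that (\ref{eq:pts}) holds in every state-dependent metric under (H1) and (H2). In fact, these two hypotheses allow trajectories to diverge. Let $\psi(\bfz)=4\|\bfz\|^2/(1+\|\bfz\|^2)$ on $\R^2$, and consider
\[
dw=\big(\bfz^T\nabla\psi-\tanh(w+\psi)\big)dt,\qquad
d\bfz=-\bfz\,dt+\frac{2\sqrt2\,\bfz^\perp}{1+\|\bfz\|^2}\,dW .
\]
The coefficients are smooth and globally Lipschitz. With $y=\sinh(w+\psi)$, the noise-free system becomes $\dot y=-y$, $\dot\bfz=-\bfz$. It is thus contracting with rate $1$ in the metric
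\[
\bfM=\cosh^2(w+\psi)\,(dw+d\psi)^2+\|d\bfz\|^2,
\]
which is uniformly positive definite because $\nabla\psi$ is bounded. Since $\nabla\psi$ is orthogonal to $\bfz^\perp$, we have $\tr(\sigma^T\bfM\sigma)=\|\sigma\|^2\le2$. So (H1) and (H2) hold.

The origin is a trajectory $\bfb$ of the noisy system. A trajectory $\bfa$ starting at $w=0$, $\|\bfz\|=1$ keeps $\|\bfz\|=1$, as in lemma~\ref{lem:ext}. There $\bfz^T\nabla\psi=2$, so $\dot w\ge1$ and
\[
\|\bfa(t)-\bfb(t)\|\ge t\quad\text{almost surely}.
\]
The gap in \cite{PS13} is in the proof of its Proposition~2, where $\bfM$ is held fixed while the noise displaces the curve. The terms lost in this way are those controlled by $B$ and $K$ in lemma~\ref{lem:barrier}.

\section{Combinations of contracting stochastic systems}\label{sec:comb}

Hypothesis (H1') does not involve the noise. Deterministic combination rules therefore carry over, even when the subsystems contract in metrics of different kinds. Consider
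\[
d\bfx_i=\bff_i(\bfx_1,\bfx_2,t)\,dt+\sigma_i(\bfx_1,\bfx_2,t)\,dW_i,\qquad i=1,2 .
\]
Assume that subsystem $i$ satisfies (H1')--(H3') with constants $\kappa_i,\lambda_i,C^{(i)},\ell_i$ for every continuous input $\bfx_j(\cdot)$, $j\ne i$, and that $\|\partial\bff_i/\partial\bfx_j\|\le k_i$.

\paragraph{Small gains}
Let $0<\lambda<\min_i\lambda_i$ and $\theta_i=\kappa_ik_i/(\lambda_i-\lambda)$, and suppose $\theta_1\theta_2<1$. For a solution $(\bfv_1,\bfv_2)$ of the noise-free variational equation, put $X_i=\max_{s\le u\le t}e^{\lambda(u-s)}\|\bfv_i(u)\|$. Variation of constants gives $X_i\le\kappa_i\|\bfv_i(s)\|+\theta_iX_j$. Solving these two inequalities shows that theorem~\ref{th:gen} applies to the coupled system, with rate $\lambda$ and
\[
\kappa=\frac{1+\max_i\theta_i}{1-\theta_1\theta_2}\max_i\kappa_i,\qquad
\ell=\max_i\ell_i+\frac{k_1+k_2}2,\qquad C=C^{(1)}+C^{(2)}.
\]

\paragraph{Hierarchical combination}
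If $k_1=0$, then $\theta_1=0$. The conclusion holds for every $k_2$ and every positive $\lambda<\min_i\lambda_i$.

\section{Some examples}\label{sec:ex}

In both examples, the conditions of section~\ref{sec:set} are assumed.

\subsection{Observers with noisy measurements}

Let $\dot\bfx=\bff(\bfx,t)$ be observed through $\mathbf H(t)\bfx$ plus white noise of intensity matrix $\Sigma(t)$. As in \cite{PTS}, consider the observer
\[
d\hat\bfx=\big(\bff(\hat\bfx,t)+\mathbf K(t)\mathbf H(t)(\bfx-\hat\bfx)\big)dt+\mathbf K(t)\Sigma(t)\,dW .
\]
Suppose that its drift is contracting with rate $\lambda$ in a metric $\bfI\le\bfM(\hat\bfx,t)\le\kappa^2\bfI$. Let $\ell$ bound $\lambda_{\max}(\bfJ-\mathbf{KH})$, and let $C$ bound $\tr(\Sigma^T\mathbf K^T\mathbf K\Sigma)$. The true state is a noise-free trajectory of the observer, so theorem~\ref{th:gen} gives
\[
\|\hat\bfx(t)-\bfx(t)\|_{L^2}\le\kappa e^{-\lambda t}\|\hat\bfx(0)-\bfx(0)\|_{L^2}+g(\kappa,\lambda,\ell)\sqrt C .
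\]
A metric designed for the noise-free problem thus certifies the observer at all noise levels. The Lipschitz constraint on $\partial_i\bfM$ imposed in \cite{TCS20} is not needed for this purpose.

\subsection{Noisy natural gradient descent}

Let $\bff=-\bfM^{-1}\nabla F$, where $\bfM(\bfx)\ge\beta\bfI$ is smooth and the Riemannian Hessian of $F$ is at least $\lambda\bfM$. Then (H1) holds \cite{WS20}, and the minimizer $\bfx^*$ of $F$ is a noise-free trajectory. Under (H2) and (H3), theorem~\ref{th:riem} with $\nu=1$ gives, from any initial state,
\[
\limsup_{t\to\infty}\big(\E\,d_t(\bfa(t),\bfx^*)^2\big)^{1/2}\le\sqrt{\frac C{2\lambda}}+\frac{2B+C\sqrt K}{2\lambda}.
\]
If $\sigma$ is multiplied by $\epsilon$, the first term scales as $\epsilon$ and the second as $\epsilon^2$. The geometric term is thus a lower order correction for weak noise, and dominates the bound for strong noise.

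\appendix
\section{Appendix}

\subsection{Dynkin's inequality for functions touched from above}

\begin{lemma}\label{lem:dynkin}
Let $\bfx(t)$ solve an It\^o equation in $\R^N$ satisfying the conditions of section~\ref{sec:set}, with generator $\gen$ (including $\partial_t$) and deterministic initial state $\bfx_0$. Let $F$ be continuous and bounded below on $\R^N\times[0,T]$. Suppose that each point $o$ admits a smooth $F_o\ge F$ with $F_o(o)=F(o)$ and $\gen F_o(o)\le0$. Suppose also that for each compact $Q$, the derivatives of $F_o$ of order at most three are bounded on $Q$, uniformly in $o\in Q$. Then
\[
\E F(\bfx(T),T)\le F(\bfx_0,0).
\]
\end{lemma}

\paragraph{Proof}
Let $\zeta$ be the exit time from an open ball containing $\bfx_0$, and let $Q$ be the product of the closed ball with $[0,T]$. Write $X_s=(\bfx(s\wedge\zeta),s\wedge\zeta)$.

The functions $\gen F_o$, $o\in Q$, are uniformly bounded and equicontinuous on $Q$. Hence $\gen F_o(o')\le\omega(\|o'-o\|)$ for $o,o'\in Q$, where $\omega$ is bounded, nondecreasing and tends to $0$ at $0$. Start the process at $o=(\bfx,t)\in Q$, with $t+h\le T$. It\^o's formula for $F_o$ gives
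\[
\E F(X_{t+h})-F(o)\le\E F_o(X_{t+h})-F_o(o)\le\int_t^{t+h}\E\,\omega(\|X_s-o\|)\,ds .
\]
The coefficients are bounded on $Q$, so $\E\|X_s-o\|^2=O(h)$ uniformly. The right-hand side is therefore at most $h\epsilon(h)$, where $\epsilon(h)\to0$ independently of $o$.

Now start at $(\bfx_0,0)$ and divide $[0,T]$ into intervals of length $h$. By the Markov property, the estimate applies on each interval that begins before $\zeta$, and the later increments vanish. Summing gives $\E F(X_T)\le F(\bfx_0,0)+T\epsilon(h)$. Let $h\to0$. Then let the radius of the ball tend to infinity and apply Fatou's lemma. $\Box$

\end{document}
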